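\documentclass[a4paper,11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{remark}
\newtheorem{Rk}[The]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cp}{\mathrm{cap}}
\newcommand{\rg}{\mathrm{range}}
\newcommand{\LU}{\textnormal{LocUniq}}
\newcommand{\oX}{\overline{X}}
\newcommand{\df}{\stackrel{\textnormal{def.}}{=}}

\title{\normalsize\textbf{SHARP LOCAL UNIQUENESS FOR INTERLACEMENTS AND CAPACITY OF RANDOM WALK IN DIMENSIONS FOUR AND HIGHER}}
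\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.2cm}

\begin{abstract}
Consider the probability that some two points of the random interlacement set at level $u$ in a ball of radius $N$ of $\Z^d$ are not connected inside the ball of radius $2N$. Pr\'evost \cite{Pre} found its exponential rate for $d=3$, bounded this rate up to a logarithmic factor for $d=4$, and left the case $d\geq5$ open. We determine the rate for every $d\geq4$, with the exact constant as $u\to0$. It is $2\pi N\sqrt{u/\log(1/u)}$ for $d=4$, and $2N\sqrt{2d\gamma u}$ for $d\geq5$, where $\gamma$ is the capacity per step of the neighborhood of a random walk. Our bounds include the prefactor $uN^{d-2}$, and yield a sharp threshold in $N$ for local uniqueness. We also find the exact rate of the lower deviations for the capacity of a random walk stopped on leaving a ball.
\end{abstract}

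\section{Introduction}

Random interlacements, introduced by Sznitman \cite{Szn}, form a Poisson cloud $\omega_u$ of doubly infinite random walk trajectories on $\Z^d$, $d\geq3$, with intensity $u>0$. The set $\I^u$ of visited vertices satisfies
\begin{equation}
\label{eq:Iu}
\P(\I^u\cap A=\varnothing)=\exp(-u\,\cp(A))\quad\text{for all finite }A\subset\Z^d,
\end{equation}
where $\cp(A)$ is the sum over $x\in A$ of the probability that a simple random walk from $x$ never returns to $A$. The set $\I^u$ is connected for every $u>0$. When $u$ is small, however, one may have to go far to connect two nearby trajectories. This article determines how far in all dimensions $d\geq4$.

\subsection{Local uniqueness for random interlacements}

Let $B(x,r)$ be the closed Euclidean ball of $\Z^d$ with center $x$ and radius $r$, and let $B(r)=B(0,r)$. We denote by $\LU_{u,N}$ the event that any two vertices of $\I^u\cap B(N)$ are joined by a path in $\I^u\cap B(2N)$. Two notions of path are in use, and we treat both with the help of a parameter $\rho\in\{0,1\}$. If $\rho=1$, every nearest neighbor path is allowed, which is the convention of \cite{Pre}. If $\rho=0$, the path may only use edges crossed by a trajectory of $\omega_u$.

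R\'ath and Sapozhnikov \cite[Proposition~1]{RS11} proved a stretched exponential bound on $\P(\LU_{u,N}^c)$ for fixed $u$. Bounds with an explicit dependence on $u$ were then given by Drewitz, Pr\'evost and Rodriguez in \cite[Lemma~3.2]{DPR18} and \cite[Section~5]{DPR23}, where they are applied to the Gaussian free field. Pr\'evost \cite[Theorem~1.1]{Pre} showed that on $\Z^3$ the quantity $-\log\P(\LU_{u,N}^c)$ is equivalent to $\pi uN/(3\log(uN))$ as $uN\to\infty$, and that on $\Z^4$, if $\sqrt uN\geq C\log(1/u)$,
\begin{equation}
\label{eq:old}
\exp\big(-C\sqrt uN\big)\leq\P(\LU_{u,N}^c)\leq\exp\Big(-\frac{c\sqrt uN}{\log(1/u)}\Big).
\end{equation}
For $d\geq5$ he obtained the lower bound $\exp(-Cu^{1/(d-2)}N)$. Closing the gap in \eqref{eq:old}, and finding matching bounds for $d\geq5$, are stated as open problems in \cite[Remark~6.5]{Pre}. For $d\geq5$, the role of the length $u^{-1/2}$ is visible in the work on chemical distances \cite{HPR,HLPS}; in \cite{HLPS}, connections are built in boxes of size $u^{-1/2-\zeta}$ with $\zeta>0$.

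To state our result, let $X$ be the simple random walk, let $X[s,t]=\{X_n:s\leq n\leq t\}$, and define
\[
A^\rho\df A+B(\rho),\qquad\cp_\rho(A)\df\cp(A^\rho),\qquad
a(t)\df\begin{cases}t/\log t&\text{if }d=4,\\ t&\text{if }d\geq5.\end{cases}
\]
The ratio $\cp_\rho(X[0,n])/a(n)$ converges to a constant $\gamma_{d,\rho}\in(0,\infty)$, see Lemma~\ref{lem:lln}. For $u\in(0,1/2]$ we let
\begin{equation}
\label{eq:m}
m=m(u)\df\begin{cases}\pi\sqrt{u/\log(1/u)}&\text{if }d=4,\\ \sqrt{2d\,\gamma_{d,\rho}\,u}&\text{if }d\geq5,\end{cases}
\end{equation}
and we write $\Phi(t)=t/(1+t)$.

\begin{The}
\label{the:main}
Let $d\geq4$, $\rho\in\{0,1\}$ and $\eta\in(0,1)$. There exist $u_0,c>0$ and $C<\infty$, depending only on $d$ and $\eta$, such that for all $u\in(0,u_0]$ and $N\in\N$ with $uN^{d-2}\geq C$,
\begin{equation}
\label{eq:main}
\Phi\Big(c\,uN^{d-2}e^{-(2+\eta)m(u)N}\Big)\leq\P(\LU_{u,N}^c)\leq C\,uN^{d-2}e^{-(2-\eta)m(u)N}.
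\end{equation}
If $2+\eta$ and $2-\eta$ are replaced by $C$ and $c$ respectively, then \eqref{eq:main} holds for all $u\in(0,1/2]$ and $N\in\N$ with $uN^{d-2}\geq C$.
\end{The}

This solves both problems on $\Z^d$, and shows that neither side of \eqref{eq:old} has the correct order. The condition $uN^{d-2}\geq C$ only asks that $B(N)$ be likely to meet $\I^u$. The prefactor $uN^{d-2}$ is the order of the number of trajectories hitting $B(N)$. It diverges as $u\to0$ when $N=1/m$, and as a consequence local uniqueness does not set in at the length $1/m$, but at the larger length
\[
N_c(u)\df\frac{\log(um^{2-d})}{2m}\ \underset{u\to0}{\sim}\
\begin{cases}\dfrac{1}{2\pi}\sqrt{\dfrac{\log(1/u)}{u}}\,\log\log(1/u)&\text{if }d=4,\\[3mm]
\dfrac{(d-4)\log(1/u)}{4\sqrt{2d\,\gamma_{d,\rho}\,u}}&\text{if }d\geq5.\end{cases}
\]

\begin{Cor}
\label{cor:threshold}
Let $d\geq4$, $\rho\in\{0,1\}$ and $\eta\in(0,1)$. There exist $u_0>0$ and $C<\infty$ such that for all $u\leq u_0$ and $N\geq CN_c(u)$,
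\begin{equation}
\label{eq:rate}
e^{-(2+\eta)m(u)N}\leq\P(\LU_{u,N}^c)\leq e^{-(2-\eta)m(u)N}.
\end{equation}
Moreover, if $u\to0$ and $N=N(u)$ satisfies $uN^{d-2}\to\infty$, then
\begin{equation}
\label{eq:threshold}
\P(\LU_{u,N})\longrightarrow\begin{cases}0&\text{if }N\leq(1-\eta)N_c(u),\\1&\text{if }N\geq(1+\eta)N_c(u).\end{cases}
\end{equation}
\end{Cor}

This differs from the case $d=3$, where by \cite{Pre} local uniqueness is likely as soon as $uN$ is large.

\subsection{Capacity of random walk}

We denote by $P_x$ the law of $X$ started at $x$, by $T_A$ the first time at which $X\notin A$, and we let $\oX_A=\{X_n:0\leq n<T_A\}$. On $\Z^4$, \cite[Theorem~1.2]{Pre} concerns the probability that $\oX_{B(N)}$ has smaller capacity than a tube of length $N$ and width $p$, whose capacity is of order $pN$. It places this probability between $c\exp(-CN/p)$ and $C\exp(-cN/(p\log(p)^2))$. We obtain the exact rate for all $d\geq4$. Let
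\[
J(p)\df\frac{\pi^2}{8p\log p}\ \text{ if }d=4,\qquad J(p)\df\frac{d\,\gamma_{d,0}}{2p}\ \text{ if }d\geq5.
\]

\begin{The}
\label{the:cap}
Let $d\geq4$ and $\eta\in(0,1)$. There exists $C<\infty$ such that for all $p\geq C$ and $N\geq C/J(p)$,
\[
e^{-(1+\eta)J(p)N}\leq P_0\big(\cp(\oX_{B(N)})\leq pN\big)\leq e^{-(1-\eta)J(p)N}.
\]
\end{The}

\subsection{Avoiding the interlacement set}

Both theorems rest on the following estimate. By \eqref{eq:Iu}, the expectation in it is the probability that $k$ walks stay at distance larger than $\rho$ from an independent copy of $\I^u$ until they leave $B(N)$.

\begin{The}
\label{the:avoid}
Let $d\geq4$, $\rho\in\{0,1\}$, $k\in\N$ and $\eta\in(0,1)$, and let $X^1,\dots,X^k$ be independent walks started at $0$. There exist $u_0,c>0$ and $C<\infty$ such that for all $u\leq u_0$ and $N\geq1$,
\[
c\,e^{-(1+\eta)km(u)N}\leq E\Big[\exp\Big(-u\,\cp_\rho\Big(\bigcup_{j=1}^k\oX^j_{B(N)}\Big)\Big)\Big]\leq C\,e^{-(1-\eta)km(u)N}.
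\]
\end{The}

For $k=1$ and $\rho=0$ this sharpens \cite[Lemma~6.1]{Pre} on $\Z^d$, $d\geq4$. It is an analogue of the square root asymptotics for the Lyapunov exponents of a walk in a small i.i.d.\ potential, see Kosygina, Mountford and Zerner \cite{KMZ}.

\subsection{Sketch of the proofs}

On time scales of order $m^{-2}$, the law of large numbers for the capacity shows that avoiding $\I^u$ has the same cost as surviving a killing at rate $m^2/(2d)$. A walk killed at this rate travels a distance $N$ with probability about $e^{-mN}$. To make this uniform in $N$ we cut the walks into pieces of diameter $K/m$, with $K$ large, in the spirit of \cite{KMZ}. The difficulty is that capacity is only subadditive. We keep one piece per walk in each of a family of concentric shells, and truncate its capacity. The defect of additivity per piece is then at most of relative order $u^{-1}m^{d-2}$, which vanishes as $u\to0$ for all $d\geq4$. The first passage percolation estimates of \cite{Pre} are not needed.

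Theorem~\ref{the:main} says that the failure of local uniqueness is governed by isolated trajectories, much as the connectivity of a random graph is governed by isolated vertices, see for instance \cite{Pen}. A trajectory visiting $B(N)$ crosses $B(2N)\setminus B(N)$ twice, which explains the factor $2$. The lower bound is a second moment computation for the number of isolated trajectories.

For the upper bound we use a small fraction of the intensity to build a \emph{hub}, that is, a connected set which a walk started anywhere in the bulk of $B(2N)$ is very likely to hit. We grow it in generations of trajectories, an idea due to R\'ath and Sapozhnikov \cite{RS11,RS12}; see also \cite{BCLRZ} for a related branching picture. Here the number of generations is unbounded, and the probability of failure decays faster than exponentially in $mN$, up to the prefactor $uN^{d-2}$. Once there is a hub, most trajectories touching a given excursion connect it to the hub, and we are back to the avoidance problem with $k=2$. As in \cite{Pre}, independence is obtained by splitting $\omega_u$ into several copies.

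\subsection{Outline of the rest of the article}

Section~\ref{sec:prelim} gathers facts on capacities and interlacements. Theorem~\ref{the:avoid} is proved in Section~\ref{sec:avoid}, and the hub is built in Section~\ref{sec:hub}. Section~\ref{sec:final} contains the proofs of Theorems~\ref{the:main} and~\ref{the:cap} and of Corollary~\ref{cor:threshold}.

From now on $d\geq4$ and $\rho\in\{0,1\}$ are fixed. The letters $c,C$ stand for positive finite constants whose value may vary, and which depend only on $d$ and on the parameters $\eta,\eps,k$ when these have been fixed. Numbered constants depend only on $d$.

\section{Preliminaries}
\label{sec:prelim}

Let $H_A=\inf\{n\geq0:X_n\in A\}$ and $\widetilde H_A=\inf\{n\geq1:X_n\in A\}$. For finite $A$, let $e_A(x)=P_x(\widetilde H_A=\infty)1\{x\in A\}$, so that $\cp(A)=\sum_xe_A(x)$, and let $g(x,y)=\sum_{n\geq0}P_x(X_n=y)$. The following facts are classical, see \cite[Chapters~1 and~2]{Law}. The capacity is monotone, subadditive and translation invariant, and hence so is $\cp_\rho$. For $n,r\geq1$,
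\begin{gather}
\label{eq:green}
c\leq g(x,y)(1+|x-y|)^{d-2}\leq C,\qquad E_x[g(y,X_n)]=\sum_{j\geq n}P_x(X_j=y)\leq Cn^{1-d/2},\\
\label{eq:lastexit}
P_x(H_A<\infty)=\sum_yg(x,y)e_A(y),\qquad cr^{d-2}\leq\cp(B(r))\leq Cr^{d-2}.
\end{gather}
For each $\eps>0$,
\begin{equation}
\label{eq:escape}
P_y(H_{B(r)}=\infty)\geq c(\eps)\quad\text{if }r\geq C(\eps)\text{ and }|y|\geq(1+\eps)r.
\end{equation}
There also exist $c_1>0$ and $C_1\geq4$ such that
\begin{equation}
\label{eq:hit}
P_y(H_A<T_{B(z,C_1r)})\geq c_1r^{2-d}\cp(A)\quad\text{for }r\geq1,\ A\subset B(z,r),\ y\in B(z,2r).
\end{equation}
Indeed, the left-hand side is at least $P_y(H_A<\infty)-\sup_{y'\notin B(z,C_1r)}P_{y'}(H_A<\infty)$, and one applies \eqref{eq:green} and \eqref{eq:lastexit}.

Let $W$ be the set of doubly infinite nearest neighbor paths which visit each vertex finitely often. A \emph{trajectory} is an element of $W$ modulo time-shift. Let $\mathbf P_x$ be the law on $W$ under which $(X_n)_{n\geq0}$ and $(X_{-n})_{n\geq0}$ are independent with law $P_x$. By \cite[Theorem~1.1]{Szn}, there is a measure $\nu$ on trajectories whose restriction to those hitting a finite set $A$ is the image of
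\begin{equation}
\label{eq:nu}
\sum_{x\in A}\mathbf P_x\big(\ \cdot\ ;\,X_n\notin A\text{ for all }n<0\big).
\end{equation}
The process $\omega_u$ is a Poisson point process with intensity $u\nu$. Thus the number of its trajectories hitting $A$ is Poisson with mean $u\,\cp(A)$, and after their first visit to $A$ they are independent simple random walks started from $e_A/\cp(A)$. We write $\I(\omega)$ for the set visited by a configuration $\omega$. We will use the Mecke formula \cite[Chapter~4]{LP}: for $j\geq1$ and measurable $F\geq0$,
\begin{equation}
\label{eq:mecke}
\E\Big[\sum_{\substack{w_1,\dots,w_j\in\omega_u\\ \text{distinct}}}F\Big(w_1,\dots,w_j,\omega_u-\sum_{i\leq j}\delta_{w_i}\Big)\Big]=u^j\int\E[F(w_1,\dots,w_j,\omega_u)]\,\mathrm d\nu^{\otimes j}.
\end{equation}

We also need the occupation identity, see for instance \cite[(8)]{HLPS}: for $x\in\Z^d$ and measurable $F\geq0$ on $W$,
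\begin{equation}
\label{eq:occ}
\int\sum_{t:\,w(t)=x}F\big(w(t+\cdot)\big)\,\nu(\mathrm dw)=\mathbf E_x[F].
\end{equation}
To check it, use \eqref{eq:nu} with $A=\{x\}$. Since $\sum_y\mathbf P_y$ is shift invariant, the term of index $t\geq0$ equals $\mathbf E_x[F;\text{the first visit to $x$ is at time }-t]$, and these terms sum to $\mathbf E_x[F]$. Let $\ell_A$ be the total time spent in $A$. If $\W$ is a set of trajectories which all hit $A$, then \eqref{eq:occ} gives
\begin{equation}
\label{eq:occ2}
\nu(\W)=\sum_{x\in A}\mathbf E_x\big[1_{\W}/\ell_A\big].
\end{equation}
In particular $\nu$ is invariant under time reversal.

The defect of additivity of the capacity, which is central in \cite{ASS18,ASS19}, is
\begin{equation}
\label{eq:chi}
\chi(A,A')\df\cp(A)+\cp(A')-\cp(A\cup A')=\nu(w\text{ hits both }A\text{ and }A').
\end{equation}
The last expression shows that $\chi$ is nonnegative, and is monotone and subadditive in each argument.

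\begin{Lem}
\label{lem:chi}
For all finite $A,A'\subset\Z^d$, $x\in\Z^d$ and $n\geq1$,
\begin{align}
\label{eq:far}
\chi(A,A')&\leq C(1+\mathrm{dist}(A,A'))^{2-d}\,\cp(A)\,\cp(A'),\\
\label{eq:near}
E_x[\chi(A,A'+X_n)]&\leq Cn^{1-d/2}\,\cp(A)\,\cp(A').
\end{align}
\end{Lem}
\begin{proof}
A trajectory hitting both sets visits one of them at or after its first visit to the other. By \eqref{eq:nu} and \eqref{eq:lastexit}, we get $\chi(A,A')\leq2\sum_{y,z}e_A(y)g(y,z)e_{A'}(z)$. Both claims now follow from \eqref{eq:green}.
\end{proof}

Our main external input is the law of large numbers for the capacity of the range:
\begin{equation}
\label{eq:lln0}
\frac{\cp(X[0,n])}{a(n)}\longrightarrow\gamma_{d,0}\in(0,\infty)\quad\text{a.s.\ and in }L^1,\qquad\text{with }\gamma_{4,0}=\frac{\pi^2}8.
\end{equation}
For $d\geq5$ this is due to Jain and Orey \cite{JO}. For $d=4$, Asselah, Schapira and Sousi proved the a.s.\ convergence in \cite[Theorem~1.1]{ASS19} and the convergence of the expectation in \cite{ASS18}, and together these give convergence in $L^1$. We first deduce that a walk adds a fixed fraction of its typical capacity to any set which is not already too large.

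\begin{Lem}
\label{lem:gain}
There exist $c_2,c_3>0$ such that for all $r\geq C$, $x\in\Z^d$ and finite $A$ with $\cp(A)\leq c_2r^{d-2}$,
\[
P_x\Big(\cp\big(A\cup\oX_{B(x,r)}\big)\geq\cp(A)+c_3a(r^2)\Big)\geq\frac12.
\]
\end{Lem}
\begin{proof}
Let $n=\lfloor r^2/100\rfloor$ and $S=X[n,2n]$. By Doob's inequality $P_x(T_{B(x,r)}\leq2n)\leq2n/r^2\leq1/50$. By \eqref{eq:lln0}, we have $\cp(S)\geq2c_3a(r^2)$ with probability at least $9/10$ if $c_3$ is small and $r$ is large. The set $S-X_n$ is independent of $X_n$, so \eqref{eq:near} gives
\[
E_x[\chi(A,S)\,|\,S-X_n]\leq Cc_2\,\cp(S)\leq\cp(S)/20
\]
if $c_2$ is small. Hence $\chi(A,S)\leq\cp(S)/2$ with probability at least $9/10$. We conclude since $\cp(A\cup S)-\cp(A)=\cp(S)-\chi(A,S)$.
\end{proof}

Next we extend \eqref{eq:lln0} to $\rho=1$. The capacity of such sausages on $\Z^4$ is the subject of \cite[Proposition~1.8]{AOSS}. We include a short proof of what we need.

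\begin{Lem}
\label{lem:lln}
The ratio $\cp_\rho(X[0,n])/a(n)$ converges in $L^1$ to a constant $\gamma_{d,\rho}\in(0,\infty)$, and $\gamma_{4,1}=\gamma_{4,0}=\pi^2/8$.
\end{Lem}
\begin{proof}
Only $\rho=1$ needs a proof. For $d\geq5$, Kingman's subadditive ergodic theorem gives the convergence, and $\gamma_{d,1}\geq\gamma_{d,0}>0$. Let $d=4$ and $\eps\in(0,1)$. We claim that
\begin{equation}
\label{eq:Delta}
P_0\big(\Delta(X[0,n^{3/4}])>\eps\big)\leq Cn^{-c},\qquad\text{where }\Delta(A)\df\max_{y\in B(1)}P_y(H_A=\infty).
\end{equation}
Let $r_i=C_1^i$, and let $I$ be the largest integer with $r_I\leq n^{1/4}$. Let $A_i=X[T_{B(r_{i-1})},T_{B(r_i)}-1]$, which is a subset of $B(r_i)$, and let $\xi_i=1\{\cp(A_i)\geq c_3a(r_i^2/4)\}$. If $\xi_i=1$, then by \eqref{eq:hit} an independent walk started in $B(1)$ hits $A_i$ between its exit times from $B(r_i)$ and $B(r_{i+1})$ with conditional probability at least $c_4/i$. Therefore
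\[
\Delta(\oX_{B(r_I)})\leq\exp\Big(-c_4\sum_{i=1}^I\xi_i/i\Big).
\]
By Lemma~\ref{lem:gain} with $A=\varnothing$ and $r=r_i/2$, for large $i$ the conditional probability that $\xi_i=1$, given the walk up to time $T_{B(r_{i-1})}$, is at least $1/2$. For fixed $M$ and large $n$, the Azuma--Hoeffding inequality thus gives $\sum_{I/M<i\leq I}\xi_i/i\geq\frac12\log M-2$ with probability at least $1-e^{-cI/M}$. Moreover $P_0(T_{B(r_I)}>n^{3/4})\leq Cn^{-1/4}$ by Markov's inequality. Taking $M=M(\eps)$ large proves \eqref{eq:Delta}.

Now let $A=X[0,n]$, and let $U$ be the set of $y\in A^1$ with $P_y(H_A=\infty)>\eps$. Applying \eqref{eq:Delta} to the walk after each time $j\leq n-n^{3/4}$, we get $E_0|U|\leq Cn^{1-c}=o(a(n))$. By \eqref{eq:nu} for the set $A^1$,
\[
\cp_1(A)\geq\cp(A)=\sum_ye_{A^1}(y)P_y(H_A<\infty)\geq(1-\eps)\big(\cp_1(A)-|U|\big).
\]
As $\eps$ is arbitrary, the lemma follows from \eqref{eq:lln0}.
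\end{proof}

The last lemma of this section controls all the returns of a walk to a ball.

\begin{Lem}
\label{lem:returns}
For all integers $N\geq C$, $x\in\Z^d$ and $t\geq0$,
\[
E_x\big[\cp_\rho\big(X[0,\infty)\cap B(3N)\big)\big]\leq Ca(N^2)\quad\text{and}\quad\mathbf P_x(\ell_{B(N)}>tN^2)\leq Ce^{-ct}.
\]
\end{Lem}
\begin{proof}
Let $\sigma_1=H_{B(3N)}$ and $\sigma_{i+1}=\inf\{n\geq\sigma_i+N^2:X_n\in B(3N)\}$. A walk started in $B(3N)$ is outside $B(6N)$ at time $N^2$ with probability at least $c$, so \eqref{eq:escape} gives $P_x(\sigma_{i+1}<\infty)\leq(1-c)^i$. All visits to $B(3N)$ take place during the intervals $[\sigma_i,\sigma_i+N^2)$. This gives the second bound. The first follows by subadditivity, the strong Markov property and Lemma~\ref{lem:lln}.
\end{proof}

\section{Avoiding the interlacement set}
\label{sec:avoid}

In this section we prove the two halves of Theorem~\ref{the:avoid}, each in the stronger form needed later. By \eqref{eq:m}, as $u\to0$,
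\begin{equation}
\label{eq:scales}
m\to0,\qquad u^{-1}m^{d-2}\to0,\qquad u\,\gamma_{d,\rho}\,a(tm^{-2})\to\frac t{2d}\quad\text{for all }t>0.
\end{equation}
Note that for $d=4$ the second quantity is $\pi^2/\log(1/u)$. Lemma~\ref{lem:lln} and monotonicity in $t$ then show that for every $T<\infty$,
\begin{equation}
\label{eq:ulln}
\sup_{0\leq t\leq T}\Big|u\,\cp_\rho(X[0,tm^{-2}])-\frac t{2d}\Big|\longrightarrow0\quad\text{in probability as }u\to0.
\end{equation}

\begin{Prop}
\label{pro:upper}
Fix $k\in\N$ and $\eta\in(0,1)$. There exist $u_0>0$ and $C<\infty$ such that for all $u\leq u_0$ and $0\leq r\leq R$, and all independent walks $X^1,\dots,X^k$ started at points of $B(r)$,
\[
E\Big[\exp\Big(-u\,\cp_\rho\Big(\bigcup_{j=1}^k\oX^j_{B(R)}\Big)\Big)\Big]\leq Ce^{-(1-\eta)km(R-r)}.
\]
\end{Prop}
\begin{proof}
We first define one piece. Let $K\geq1$ be a constant chosen below, $L=K/m$ and $s=\lceil m^{-2}\rceil$. For a walk $X$ let
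\[
\tau=T_{B(X_0,L)},\qquad\zeta=\inf\{t\geq s:u\,\cp_\rho(X[s,t])\geq K\},\qquad S(X)=\big(X[s,\tau\wedge\zeta]\big)^\rho,
\]
with $S(X)=\varnothing$ if $\tau<s$. The set $S(X)$ is determined by the walk up to time $\tau$, and is contained in $B(X_0,L+2)$. It is also contained in $A'+X_s$, where $A'=(X[s,\zeta]-X_s)^\rho$ is a.s.\ finite and independent of $X_s$. One step increases $\cp_\rho$ by at most $2d+1$, so for small $u$ we have $\cp(S(X))\leq\cp(A')\leq2K/u$. By \eqref{eq:near}, for every $x$ and every set $A$ with $\cp(A)\leq2K/u$,
\begin{equation}
\label{eq:nearpiece}
E_x\big[u\chi(A,S(X))\big]\leq CK^2u^{-1}m^{d-2}.
\end{equation}

By subadditivity,
\[
u\,\cp(S(X))\geq K\wedge\big(u\,\cp_\rho(X[0,\tau])-u\,\cp_\rho(X[0,s])\big).
\]
By Donsker's theorem, $m^2\tau/d$ converges in law as $u\to0$ to the exit time $\mathcal T_K$ of a standard Brownian motion $\mathcal B$ from the ball of radius $K$. With \eqref{eq:ulln}, this yields
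\[
\limsup_{u\to0}E_0\big[e^{-u\,\cp(S(X))}\big]\leq e^{-K}+e^{1/(2d)}E\big[e^{-\mathcal T_K/2}\big].
\]
The exit point of $\mathcal B$ is $K\theta$, where $\theta$ is uniform on the unit sphere and independent of $\mathcal T_K$. Optional stopping for $\exp(\mathcal B_t\cdot e_1-t/2)$ gives $E[e^{-\mathcal T_K/2}]=1/E[e^{K\theta\cdot e_1}]$, which is $e^{-K+o(K)}$ as $K\to\infty$. We can therefore fix $K=K(\eta)$ such that for all small $u$ and all $x$,
\begin{equation}
\label{eq:onepiece}
E_x\big[e^{-u\,\cp(S(X))}\big]\leq\tfrac12e^{-(1-\eta/2)K}.
\end{equation}

We now take one piece per walk and per shell. Let $n=\lfloor(R-r)/(L+2)\rfloor$ and $r_i=r+i(L+2)$, and let $\sigma_{j,i}$ be the exit time of $X^j$ from $B(r_i)$. For $1\leq j\leq k$ and $0\leq i<n$, let $S_{j,i}=S(X^j_{\sigma_{j,i}+\cdot})$. Since $r_i<|X^j_{\sigma_{j,i}}|\leq r_i+1$, the portion of $X^j$ which determines $S_{j,i}$ lies in $B(r_{i+1})$, and so ends before time $\sigma_{j,i+1}$. In particular $S_{j,i}\subset(\oX^j_{B(R)})^\rho$. Moreover, if $h=|i-i'|\geq3$, then
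\[
\mathrm{dist}(S_{j,i},S_{j',i'})\geq(h-2)(L+2)-1\geq(h-2)/m,
\]
and so by \eqref{eq:far}
\begin{equation}
\label{eq:farpiece}
u\chi(S_{j,i},S_{j',i'})\leq CK^2u^{-1}m^{d-2}(h-2)^{2-d}.
\end{equation}

Order the pairs $(j,i)$ lexicographically, and fix one of them. Let $U$ be the union of the earlier pieces, and let $\mathcal F$ be generated by $X^1,\dots,X^{j-1}$ and by $X^j$ up to time $\sigma_{j,i}$. All earlier pieces are $\mathcal F$-measurable. We apply \eqref{eq:nearpiece} to the at most $5k$ earlier pieces with $|i-i'|\leq2$, and \eqref{eq:farpiece} to the others, of which there are at most $2k$ for each $h$. Since $\chi$ is subadditive and $\sum_hh^{2-d}<\infty$,
\[
E\big[u\chi(U,S_{j,i})\,\big|\,\mathcal F\big]\leq CK^2u^{-1}m^{d-2}\leq\tfrac12e^{-(1-\eta/2)K}
\]
for small $u$, by \eqref{eq:scales}. The function $e^{-t}$ is $1$-Lipschitz on $[0,\infty)$, so \eqref{eq:chi} and \eqref{eq:onepiece} give
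\[
E\big[e^{-u(\cp(U\cup S_{j,i})-\cp(U))}\,\big|\,\mathcal F\big]\leq E\big[e^{-u\,\cp(S_{j,i})}+u\chi(U,S_{j,i})\,\big|\,\mathcal F\big]\leq e^{-(1-\eta/2)K}.
\]
Iterating over the $kn$ pieces bounds the expectation in the statement by $e^{-(1-\eta/2)Kkn}$. This finishes the proof, since $Kn\geq(1-\eta/2)m(R-r)-K$ for small $u$.
\end{proof}

For the opposite bound we make the walk move at speed $m/d$ in a given direction.

\begin{Prop}
\label{pro:lower}
Fix $\eta\in(0,1)$. There exist $u_0>0$ and $C<\infty$ such that for all $u\leq u_0$, $R\geq0$ and unit vectors $\theta\in\R^d$, there is $t\in\N$ with
\[
P_0\big(X_t\cdot\theta>R,\ u\,\cp_\rho(X[0,t])\leq b\big)\geq e^{-b},\qquad\text{where }b=\tfrac{1+\eta}2mR+C.
\]
\end{Prop}
\begin{proof}
Fix $K$ so large that a centered Gaussian variable with variance $K$ exceeds $K$ with probability at least $2e^{-(1+\eta)K/2}$, and let $s=\lfloor dKm^{-2}\rfloor$. As $u\to0$, the distribution function of $mX_s\cdot\theta$ converges to that of this Gaussian variable, uniformly in $\theta$ by the Berry--Esseen theorem. By \eqref{eq:ulln}, $u\,\cp_\rho(X[0,s])\to K/2$ in probability. Thus for small $u$,
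\[
P_0\big(X_s\cdot\theta>K/m,\ u\,\cp_\rho(X[0,s])\leq(1+\eta)K/2\big)\geq e^{-(1+\eta)K/2}.
\]
Ask that the increments of the walk satisfy this event on each of $n=\lfloor mR/K\rfloor+1$ consecutive intervals of length $s$. By independence and subadditivity, the claim holds with $t=ns$ and $C=K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:avoid}]
The upper bound is Proposition~\ref{pro:upper} with $r=0$ and $R=N$. On the event of Proposition~\ref{pro:lower} with $R=N$ we have $\oX_{B(N)}\subset X[0,t]$. Imposing this event on each walk and using subadditivity gives the lower bound $e^{-2kb}$.
\end{proof}

\section{Construction of a hub}
\label{sec:hub}

Let $\eps\in(0,1)$ and $N\in\N$. An \emph{$\eps$-hub} of a configuration $\omega$ is a set $\G\subset\I(\omega)\cap B(2N)$ which is connected through edges crossed by $\omega$ with both endpoints in $\G$, and which satisfies
\begin{equation}
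\label{eq:hub}
P_x(H_\G<T_{B(2N)})\geq1-\eps\quad\text{for all }x\in B((2-\eps)N).
\end{equation}

\begin{Prop}
\label{pro:hub}
Fix $\eps\in(0,1)$. There exist $c>0$ and $C<\infty$ such that for all $v>0$ and $N\geq C$,
\begin{equation}
\label{eq:nohub}
\P(\omega_v\text{ has no $\eps$-hub})\leq C(1+vN^{d-2})\exp\big(-c\,v\,a(N^2)\big).
\end{equation}
\end{Prop}

\subsection{One generation}

Fix an integer $h=h(\eps)\geq1$ with $\exp(-3^{2-d}c_1c_2h)\leq\eps$, and let
\[
r=\frac{\eps N}{8C_1h},\qquad\kappa=c_2r^{d-2},\qquad q=a(N^2).
\]
Choose a set $\mathcal Z\subset B((2-\eps/2)N)$ with $0\in\mathcal Z$ and $|\mathcal Z|\leq C$, such that the balls $B(z,r)$, $z\in\mathcal Z$, cover $B((2-\eps/2)N)$. Note that $B(2r)\subset B(N)$, and that $B(z,2r)\subset B(2N)$ for $z\in\mathcal Z$. For large $N$, condition \eqref{eq:hub} is implied by
\begin{equation}
\label{eq:hub2}
\cp(\G\cap B(z,2r))\geq\kappa\quad\text{for all }z\in\mathcal Z.
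\end{equation}
Indeed, \eqref{eq:hub2} gives $\cp(\G\cap B(y,3r))\geq\kappa$ for each $y\in B((2-\eps/2)N)$. By \eqref{eq:hit}, a walk from $y$ then hits $\G$ before leaving $B(y,3C_1r)$ with probability at least $3^{2-d}c_1c_2$. Since $h(3C_1r+1)\leq\eps N/2$, a walk from $B((2-\eps)N)$ makes $h$ successive such attempts within $B((2-\eps/2)N)$, and \eqref{eq:hub} follows.

For $A\subset B(2r)$, let $\Gamma(A,\omega)$ be the union of the traces of the trajectories of $\omega$ hitting $A$, each taken from its first visit to $A$ until just before its next exit from $B(2N)$.

\begin{Lem}
\label{lem:generation}
There exists $\beta=\beta(\eps)\in(0,1)$ such that the following holds for $N\geq C$. We have $\beta q\leq\kappa\wedge c_3a(r^2)$, and for all $A\subset B(2r)$, $z\in\mathcal Z$ and $v>0$, writing $\lambda=v\,\cp(A)$,
\[
\P\Big(\cp\big(\Gamma(A,\omega_v)\cap B(z,2r)\big)<\kappa\wedge\beta\lambda q\Big)\leq e^{-\beta\lambda}.
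\]
\end{Lem}
\begin{proof}
The first claim holds for small $\beta$, since $r/N$ is constant and $d\geq4$. By Donsker's theorem, there is $p=p(\eps)>0$ such that, for large $N$, a walk from any point of $B(N)$ hits $B(z,r)$ before leaving $B(2N)$ with probability at least $p$, for all $z\in\mathcal Z$.

The set $\Gamma(A,\omega_v)$ is made of a Poisson number of independent walks, with mean $\lambda$. Condition on this number and reveal the walks one at a time. Let $U$ be the trace left in $B(z,2r)$ by the walks revealed so far. Call the next walk successful if $\cp(U)>\kappa$, or if it increases $\cp(U)$ by at least $c_3a(r^2)$. By the strong Markov property at time $H_{B(z,r)}$ and Lemma~\ref{lem:gain}, each walk is successful with conditional probability at least $p/2$. The number of successes therefore dominates a Poisson variable with mean $p\lambda/2$, and is at least $p\lambda/4$ with probability at least $1-e^{-p\lambda/16}$. In that case the final capacity is at least $\kappa\wedge(c_3a(r^2)p\lambda/4)$, and we conclude by decreasing $\beta$.
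\end{proof}

\subsection{Proof of Proposition~\ref{pro:hub}}

\begin{proof}[Proof of Proposition~\ref{pro:hub}]
Let $D=vq$ and $n=\lfloor\beta D/8\rfloor$. We may assume that
\begin{equation}
\label{eq:wlog}
\beta D\geq8\quad\text{and}\quad2^n\geq v\kappa,
\end{equation}
since otherwise the right-hand side of \eqref{eq:nohub} exceeds $1$ for suitable constants. Write $\omega_v$ as a sum of independent interlacement processes $\omega^0,\dots,\omega^{n+2}$ with levels
\[
v_0=v_1=v_{n+2}=\frac v4\qquad\text{and}\qquad v_j=\frac v{4n}\geq\frac2{\beta q}\quad\text{for }2\leq j\leq n+1.
\]

For each trajectory of $\omega^0$ hitting $B(r)$, consider its trace from its entrance point $x$ in $B(r)$ until just before it leaves $B(x,r)$. Let $\G_0\subset B(2r)$ be such a trace with maximal capacity, or the empty set if there is none. Define recursively
\[
\G_j=\G_{j-1}\cup\Gamma\big(\G_{j-1}\cap B(2r),\omega^j\big),\qquad\kappa_j=\cp(\G_j\cap B(2r)),\qquad\lambda_j=v_j\kappa_{j-1}.
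\]
Each $\G_j$ is a subset of $\I(\omega_v)\cap B(2N)$ which is connected in the required sense. It remains to show that $\G_{n+2}$ is likely to satisfy \eqref{eq:hub2}. Call this event $F_{n+2}$, and let
\[
F_0=\{\kappa_0\geq\beta q\},\qquad F_j=\{\kappa_j\geq\kappa\wedge2^{j-3}\beta^2Dq\}\quad\text{for }1\leq j\leq n+1.
\]
By Lemma~\ref{lem:gain} with $A=\varnothing$ and by \eqref{eq:lastexit}, we have $\P(F_0^c)\leq\exp(-v\,\cp(B(r))/8)\leq e^{-cD}$. We claim that
\begin{equation}
\label{eq:step}
\P(F_{j-1}\setminus F_j)\leq|\mathcal Z|\,e^{-\beta^2D/4}\quad\text{for }1\leq j\leq n+2.
\end{equation}

On $F_0$ we have $\lambda_1\geq\beta D/4$. If $2\leq j\leq n+1$ and $F_{j-1}$ occurs, then either $\kappa_{j-1}\geq\kappa$, in which case $F_j$ occurs by monotonicity, or $\kappa_{j-1}\geq2^{j-4}\beta^2Dq$, in which case $\lambda_j\geq2^{j-3}\beta D$. So for all $1\leq j\leq n+1$ we may assume that $\lambda_j\geq2^{j-3}\beta D$, and \eqref{eq:step} follows from Lemma~\ref{lem:generation} with $z=0$, applied conditionally on $\G_{j-1}$.

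By \eqref{eq:wlog} we have $2^{n-2}\beta^2Dq\geq\kappa(\beta D)^2/4\geq\kappa$. On $F_{n+1}$ we thus have $\kappa_{n+1}\geq\kappa$. This gives $\lambda_{n+2}\geq v\kappa/4\geq\beta D/4$ and $\beta\lambda_{n+2}q\geq\kappa\beta D/4\geq\kappa$. Lemma~\ref{lem:generation} and a union bound over $z\in\mathcal Z$ give \eqref{eq:step} for $j=n+2$.

Summing over $j$, we obtain $\P(F_{n+2}^c)\leq e^{-cD}+C(n+2)e^{-\beta^2D/4}\leq Ce^{-cD}$.
\end{proof}

\section{Local uniqueness and capacity bounds}
\label{sec:final}

We start with the capacity of the walk, for which Section~\ref{sec:avoid} suffices.

\begin{proof}[Proof of Theorem~\ref{the:cap}]
Take $\rho=0$, write $J=J(p)$, and let $\eps>0$ be small in terms of $\eta$. One checks from \eqref{eq:m} that $m(tJ/p)/(2J)\to\sqrt t$ as $p\to\infty$, for each $t>0$.

For the upper bound take $u=J/p$. By Markov's inequality and Proposition~\ref{pro:upper}, for large $p$,
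\[
P_0\big(\cp(\oX_{B(N)})\leq pN\big)\leq Ce^{upN-(1-\eps)m(u)N}\leq Ce^{-(1-3\eps)JN},
\]
and the constant $C$ is absorbed when $JN$ is large.

For the lower bound take $u=(1+\eps)^6J/p$, and apply Proposition~\ref{pro:lower} with $R=N$ and with $\eps$ in place of $\eta$. If $p$ and $JN$ are large, then $b\leq(1+\eps)^5JN\leq upN$. The event in that proposition then implies $\cp(\oX_{B(N)})\leq pN$, and has probability at least $\exp(-(1+\eps)^5JN)$.
\end{proof}

We turn to Theorem~\ref{the:main}. Below, ``connected'' always means connected in $\I^u\cap B(2N)$, for the notion of path given by $\rho$. We assume that $u\leq1/2$ and that $uN^{d-2}$ is large, so that $N$ is large. Then
\begin{equation}
\label{eq:compare}
\frac{c\,(mN)^2}{\log(2+mN)}\leq u\,a(N^2)\leq C(mN)^2\qquad\text{and}\qquad(mN)^2\leq CuN^{d-2}.
\end{equation}
This is clear for $d\geq5$. For $d=4$ it follows from the identity $u\,a(N^2)=(mN)^2\log(1/u)/(2\pi^2\log N)$ and the bounds $\frac12\log(1/u)\leq\log N\leq\log(mN)+\log(1/u)$, the last of which holds since $m\geq u$.

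\begin{proof}[Proof of the upper bound in Theorem~\ref{the:main}]
Let $\eps\in(0,1/4)$ be small in terms of $\eta$. Write $\omega_u=\omega^1+\dots+\omega^4$ as a sum of independent interlacement processes, the first three of which have level $\eps u$. If $j\leq3$ and $\omega^j$ has an $\eps$-hub, select one by a fixed rule and call it $\G^j$. Let $F_j$ be the event that $\G^j$ exists and that every vertex of $\I(\omega_u-\omega^j)\cap B(N)$ is connected to $\G^j$. For any two vertices of $\I^u\cap B(N)$ there is $j\leq3$ such that both belong to $\I(\omega_u-\omega^j)$. Hence $F_1\cap F_2\cap F_3\subset\LU_{u,N}$, and it suffices to bound $\P(F_1^c)$. By Proposition~\ref{pro:hub} and \eqref{eq:compare},
\begin{equation}
\label{eq:up1}
\P(\omega^1\text{ has no $\eps$-hub})\leq CuN^{d-2}e^{-2mN}.
\end{equation}

Now condition on $\omega^1$, and assume that $\G=\G^1$ exists. The process $\omega'=\omega_u-\omega^1$ is independent of $\omega^1$ and has level $(1-\eps)u$. Let $r=(1+\eps)N+1$ and $R=(2-\eps)N-1$. Call a path $w\in W$ an \emph{entrance} if $w(0)\in B(N)$ and the backward path $(w(-n))_{n\geq0}$ leaves $B(2N)$ before returning to $B(N)$. In this case let $A(w)$ be the union of the traces of the forward and backward paths before they leave $B(R)$.

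If a trajectory of $\omega'$ visits $y\in B(N)$, consider the maximal time interval around this visit during which it stays in $B(2N)$, and take as time origin its first visit to $B(N)$ in that interval. This produces an entrance $w$ such that $y$ is connected to $A(w)$. So if $F_1$ fails, some parametrization $w$ of a trajectory of $\omega'$ is an entrance for which $A(w)$ is not connected to $\G$.

The set $A(w)$ is connected to $\G$ as soon as another trajectory of $\omega'$ hits $A(w)^\rho$ and, after its first visit there, hits $\G$ before leaving $B(2N)$. Since $A(w)^\rho\subset B((2-\eps)N)$, the set of such trajectories has $\nu$-measure
\[
\sum_xe_{A(w)^\rho}(x)P_x(H_\G<T_{B(2N)})\geq(1-\eps)\,\cp_\rho(A(w))
\]
by \eqref{eq:nu} and \eqref{eq:hub}. Writing $u'=(1-\eps)^2u$, we deduce from \eqref{eq:mecke} and \eqref{eq:occ} that
\[
\P(F_1^c\,|\,\omega^1)\leq u\sum_{x\in B(N)}\mathbf E_x\Big[1\{X\text{ is an entrance}\}\,e^{-u'\cp_\rho(A(X))}\Big].
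\]
The backward path of an entrance leaves $B((1+\eps)N)$ before returning to $B(N)$, and it does so at a point of $B(r)$. We apply the strong Markov property at that time, and discard the earlier part of the backward path from $A(X)$. By \eqref{eq:escape} and \eqref{eq:lastexit},
\[
\sum_{x\in B(N)}P_x\big(T_{B((1+\eps)N)}<\widetilde H_{B(N)}\big)\leq C\,\cp(B(N))\leq CN^{d-2}.
\]
Therefore
\begin{equation}
\label{eq:up2}
\P(F_1^c\,|\,\omega^1)\leq CuN^{d-2}\sup E\Big[\exp\Big(-u'\cp_\rho\big(\oX^1_{B(R)}\cup\oX^2_{B(R)}\big)\Big)\Big],
\end{equation}
where the supremum is over the starting points in $B(r)$ of two independent walks.

For small $u$, Proposition~\ref{pro:upper} bounds the supremum by $C\exp(-2(1-\eps)(1-2\eps)m(u')N)$. Since $m(u')/m(u)\to1-\eps$ as $u\to0$, this is at most $Ce^{-(2-\eta)m(u)N}$ if $\eps$ is small and $u\leq u_0$. Together with \eqref{eq:up1}, this proves the upper bound in \eqref{eq:main}. Finally, the supremum in \eqref{eq:up2} is nonincreasing in $u$. For $u\in[u_0,1/2]$ it is thus at most $Ce^{-m(u_0)N}\leq Ce^{-cm(u)N}$, which gives the upper bound in the last assertion of the theorem.
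\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{the:main}]
Fix $\eps>0$ with $2(1+\eps)(1+2\eps)\leq2+\eta/2$. We first find $b\geq1$ such that
\begin{equation}
\label{eq:arm}
P_x\Big(u\,\cp_\rho\big(X[0,\infty)\cap B(2N)\big)\leq b\Big)\geq e^{-b}\quad\text{for all }x\in B(N)\setminus B((1-\eps)N).
\end{equation}
For $u\leq u_0$, apply Proposition~\ref{pro:lower} to $X-x$, with $\theta=x/|x|$, $R=(1+2\eps)N$ and $\eps$ in place of $\eta$. On the event in that proposition $|X_t|\geq(2+\eps)N$, and by \eqref{eq:escape} the walk then never returns to $B(2N)$ with probability at least $c$. So \eqref{eq:arm} holds with
\begin{equation}
\label{eq:b}
4b=(2+\eta/2)mN+C.
\end{equation}
For $u\in[u_0,1/2]$, we instead force the first $4N$ steps to be in direction $e_1$, and obtain \eqref{eq:arm} with $b=CN$. In both cases $b\leq C(1+mN)$.

For a trajectory $w$ let $K(w)=(\rg(w)\cap B(2N))^\rho$. Let $\W$ be the set of trajectories $w$ which hit $B(N)$ and satisfy $u\,\cp(K(w))\leq2b$. Let $Z$ be the number of trajectories $w\in\W$ of $\omega_u$ such that no other trajectory of $\omega_u$ hits $K(w)$. For such a $w$, a path in $\I^u\cap B(2N)$ which starts in $\rg(w)$ cannot leave $\rg(w)$, and it meets no other trajectory. If $M$ denotes the number of trajectories of $\omega_u$ hitting $B(N)$, it follows that
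\begin{equation}
\label{eq:ZM}
\P(\LU_{u,N}^c)\geq\P(Z\geq1,M\geq2)\geq\P(Z\geq1)-\P(M=1).
\end{equation}

We begin with the first moment of $Z$. For $x$ as in \eqref{eq:arm} we have $\mathbf P_x(\W)\geq e^{-2b}$ by subadditivity. By Lemma~\ref{lem:returns}, $\mathbf P_x(\ell_{B(N)}>CbN^2)\leq e^{-2b}/2$ for a large constant $C$. There are at least $cN^d$ such vertices $x$, so \eqref{eq:occ2} gives $\nu(\W)\geq cN^{d-2}e^{-2b}/b$. By \eqref{eq:mecke},
\begin{equation}
\label{eq:first}
\mu\df\E[Z]=u\int_\W e^{-u\,\cp(K(w))}\,\nu(\mathrm dw)\geq\frac{c\,uN^{d-2}e^{-4b}}b.
\end{equation}

For the second moment, we claim that for every finite set $A$,
\begin{equation}
\label{eq:intchi}
\int\chi(A,K(w'))\,\nu(\mathrm dw')\leq C\,\cp(A)\,a(N^2).
\end{equation}
If a trajectory $w''$ hits $K(w')$, then $w'$ hits $(\rg(w'')\cap B(3N))^\rho$. By \eqref{eq:chi} and Fubini's theorem, the left-hand side of \eqref{eq:intchi} is thus at most
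\[
\int1\{w''\text{ hits }A\}\,\cp_\rho\big(\rg(w'')\cap B(3N)\big)\,\nu(\mathrm dw'').
\]
The range of $w''$ is covered by its part after its first visit to $A$ and its part before its last visit to $A$. By \eqref{eq:nu} and invariance under time reversal, the last integral is at most $2\sum_xe_A(x)E_x[\cp_\rho(X[0,\infty)\cap B(3N))]$. Lemma~\ref{lem:returns} now gives \eqref{eq:intchi}.

For any finite sets $A$ and $A'$,
\[
e^{-u\,\cp(A\cup A')}-e^{-u\,\cp(A)-u\,\cp(A')}=e^{-u\,\cp(A\cup A')}\big(1-e^{-u\chi(A,A')}\big)\leq e^{-u\,\cp(A)}\,u\chi(A,A').
\]
Combining this with \eqref{eq:mecke}, \eqref{eq:intchi} and the definition of $\W$, we get
\begin{align*}
\E[Z(Z-1)]&\leq u^2\int_\W\int_\W e^{-u\,\cp(K(w)\cup K(w'))}\,\nu(\mathrm dw')\,\nu(\mathrm dw)\\
&\leq\mu^2+Cu^3a(N^2)\int_\W e^{-u\,\cp(K(w))}\,\cp(K(w))\,\nu(\mathrm dw)\\
&\leq\mu^2+Cb\,u\,a(N^2)\,\mu.
\end{align*}
The Cauchy--Schwarz inequality, \eqref{eq:first} and \eqref{eq:compare} now yield
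\[
\P(Z\geq1)\geq\frac{\mu^2}{\E[Z^2]}\geq\Phi\Big(\frac{\mu}{1+Cb\,u\,a(N^2)}\Big)\geq\Phi\Big(\frac{c\,uN^{d-2}e^{-4b}}{(1+mN)^4}\Big)\geq\Phi(2\Lambda).
\]
Here $\Lambda=c\,uN^{d-2}e^{-(2+\eta)mN}$ if $u\leq u_0$, by \eqref{eq:b}, and $\Lambda=c\,uN^{d-2}e^{-CmN}$ if $u\in[u_0,1/2]$.

It remains to absorb the last term of \eqref{eq:ZM}. Let $V=uN^{d-2}$. By \eqref{eq:lastexit} we have $\P(M=1)\leq Ce^{-cV}$, whereas by \eqref{eq:compare}
\[
\Phi(2\Lambda)-\Phi(\Lambda)=\frac{\Lambda}{(1+\Lambda)(1+2\Lambda)}\geq\frac{\Lambda\wedge\Lambda^{-1}}6\geq ce^{-C\sqrt V}.
\]
For large $V$, \eqref{eq:ZM} therefore gives $\P(\LU_{u,N}^c)\geq\Phi(\Lambda)$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Let $\Theta=um^{2-d}$ and $x=mN$. Then $uN^{d-2}=\Theta x^{d-2}$ and $\Theta=e^{2mN_c}$, and $\Theta\to\infty$ as $u\to0$ by \eqref{eq:scales}. We use Theorem~\ref{the:main} with $\eta/2$ in place of $\eta$.

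If $N\geq8N_c/\eta$, then $\Theta\leq e^{\eta x/4}$, and $x$ is large when $u$ is small. Since $\Phi(t)\geq(t\wedge1)/2$, we obtain \eqref{eq:rate}.

If $N\geq(1+\eta)N_c$, then $x\to\infty$ and $\Theta\leq e^{2x/(1+\eta)}\leq e^{(2-\eta)x}$. Hence $\P(\LU_{u,N}^c)\leq Cx^{d-2}e^{-\eta x/2}\to0$.

Finally let $N\leq(1-\eta)N_c$. The argument of $\Phi$ in \eqref{eq:main} is at least $cuN^{d-2}$ if $x\leq1$, and at least $c\Theta^{1-(1+\eta/4)(1-\eta)}\geq c\Theta^{\eta/2}$ if $x\geq1$. It thus tends to infinity, which completes the proof of \eqref{eq:threshold}.
\end{proof}

\begin{Rk}
For fixed $u$, Theorem~\ref{the:main} shows that $\P(\LU_{u,N}^c)$ decays exponentially in $N$, but it identifies the rate only up to a factor which tends to $1$ as $u\to0$. Our proofs also use translation invariance and \eqref{eq:lln0}, so they do not cover the general weighted graphs considered in \cite{Pre}.
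\end{Rk}

\end{document}
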